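\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb{C}}}

\begin{document}

\title[The Gleason problem on linearly convex domains]
{A short solution of the Gleason problem on linearly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lemmers and Wiegerinck proved that on a bounded linearly convex domain
$\Omega\subset\CC^n$ with $C^{1+\epsilon}$-boundary, the functions
$z_1-p_1,\ldots,z_n-p_n$ generate the ideal of a point $p\in\Omega$, in
$A(\Omega)$ as well as in $H^\infty(\Omega)$. We give a short proof that uses
no approximation and handles the two rings at once.
\end{abstract}
\maketitle

\section{Introduction}

\noindent For a bounded domain $\Omega\subset\CC^n$, write $H^\infty(\Omega)$
for the ring of bounded holomorphic functions, and $A(\Omega)$ for the subring
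of those that extend continuously to $\overline\Omega$. Suppose that $f$
belongs to one of these rings and vanishes at $p\in\Omega$. The Gleason
problem \cite{glea} asks for functions $g_1,\ldots,g_n$ in the same ring with
$f=\sum_i(z_i-p_i)g_i$.

Leibenzon found such functions on convex domains with $C^2$-boundary (see
\cite{khen}, or \cite[Section 6.6]{rud} for the ball). For $p=0$ they are
\[
T_i(f)(z)=\int_0^1 D_if(\lambda z)\,d\lambda,\qquad D_i=\partial/\partial z_i .
\]
The smoothness was lowered to $C^{1+\epsilon}$ by Grang\'e \cite{gran} for
$H^\infty(\Omega)$, and by Backlund and F\"allstr\"om \cite{bafa} for
$A(\Omega)$. Lemmers and Wiegerinck \cite{LW} then replaced convexity by linear
convexity. They define $T_i$ on polynomials and estimate it along a family of
curves from $0$ to $1$, one for each $z$, which has to be uniformly bounded and
to vary continuously with $z$. The estimate uses a finite system of boundary
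charts, local tangent frames and Cramer's rule. The Runge property of $\Omega$
carries $T_i$ over to $H^\infty(\Omega)$, and a further argument is needed for
$A(\Omega)$.

In this article we prove their theorem (Theorem \ref{main}) without any of
these steps. We use two observations. First, a curve is needed only to show that
$T_i(f)$ exists. From then on we work with the differential equation
\[
\frac{d}{d\lambda}\bigl(\lambda\,T_i(f)(\lambda z)\bigr)=D_if(\lambda z),
\]
and only for $\lambda$ near $1$, so no curve has to be controlled. Second,
near the boundary there is an explicit continuous function $a_i$, independent
of $f$, such that the equation exhibits $T_i(f)-a_if$ as a uniform limit of
functions that are continuous up to the boundary. This holds for every
bounded $f$, and so it settles both rings.

Several ingredients are old. Integration along curves in complex lines is the
idea of \cite{LW}; integrals of this kind also occur in \cite{AP}.
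Applying Cauchy's inequality on complex tangential discs is Leibenzon's method,
and Lemma \ref{key} is a chart-free form of the estimate in \cite{bafa} and
\cite[Lemmas 1 and 3]{LW}. Obtaining boundary values by integrating a
derivative along inward segments is a familiar device of Hardy and Littlewood.
The only outside result we need is the topological fact (S) below, which
\cite{LW} also quotes.

\section{Linearly convex sets}

\noindent We write $v\cdot w=\sum_k v_kw_k$, without conjugation, and
$D=(D_1,\ldots,D_n)$. The supremum of $|f|$ on $\Omega$ is $\|f\|_\Omega$.

A domain is {\bf linearly convex} if its complement is a union of affine
complex hyperplanes. The following result is standard; see
\cite[Proposition 4.6.4]{Hor} or \cite[Section 2.5]{APS}.

\begin{itemize}
\item[(S)] If $n\ge2$ and $\Omega\subset\CC^n$ is a bounded, connected,
linearly convex open set with $C^1$-boundary, then every nonempty intersection
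of $\Omega$ with a complex line is connected and simply connected.
\end{itemize}

Until Theorem \ref{main} we assume that $n\geq2$, and that $\Omega$ is a bounded
linearly convex domain that contains $0$ and has $C^{1+\epsilon}$-boundary,
$0<\epsilon\le1$. Thus $\Omega=\{r<0\}$ for a real $C^1$-function $r$ on
$\CC^n$ such that $Dr$ is H\"older continuous of order $\epsilon$ and has no
zeros on $\partial\Omega$. By the mean value theorem there is a constant $C$
with
\begin{equation}\label{taylor}
r(z+h)\le r(z)+2\Re\bigl(h\cdot Dr(z)\bigr)+C|h|^{1+\epsilon}
\qquad(z,h\in\CC^n).
\end{equation}

\begin{Lem}\label{trans}
The function $q(z):=z\cdot Dr(z)$ has no zeros on $\partial\Omega$.
\end{Lem}

\begin{proof}
Let $z\in\partial\Omega$, and let $z+H$ be a complex hyperplane that misses
$\Omega$. On $z+H$ the function $r$ has a minimum at $z$, so $h\cdot Dr(z)=0$
for all $h\in H$. Since $0\in\Omega$, we have $z\notin H$, so $z$ and $H$ span
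$\CC^n$. As $Dr(z)\ne0$, it follows that $z\cdot Dr(z)\neq0$.
\end{proof}

\section{Definition of the operators $T_i$}

\noindent For $z\in\CC^n$ put $\Omega_z:=\{\lambda\in\CC:\lambda z\in\Omega\}$.
By (S) this is a simply connected domain containing $0$ (for $z=0$ it is $\CC$).

\medskip\noindent{\bf Definition.}
For $f$ holomorphic on $\Omega$ and $z\in\Omega$, let
\[
T(f)(z)=\bigl(T_1(f)(z),\ldots,T_n(f)(z)\bigr)
:=\int_0^1Df(\lambda z)\,d\lambda ,
\]
where we integrate along a piecewise smooth curve in $\Omega_z$. By Cauchy's
theorem the choice of curve does not matter.

\begin{Lem}\label{div}
Let $f$ be holomorphic on $\Omega$ with $f(0)=0$. Then $g=T(f)$ is holomorphic
on $\Omega$, it satisfies $z\cdot g(z)=f(z)$, and
\begin{equation}\label{ode}
\frac{d}{d\lambda}\bigl(\lambda\,g(\lambda z)\bigr)=Df(\lambda z)
\qquad(z\in\CC^n,\ \lambda\in\Omega_z).
\end{equation}
\end{Lem}

\begin{proof}
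A curve in $\Omega_z$ also lies in $\Omega_{z'}$ for all $z'$ near $z$. So
locally $g$ is an integral over a fixed curve, and it is holomorphic. Since
$z\cdot Df(\lambda z)=\frac{d}{d\lambda}f(\lambda z)$, we get
$z\cdot g(z)=f(z)$. For $\lambda\in\Omega_z$, a change of variable gives
$\lambda g(\lambda z)=\int_0^\lambda Df(\mu z)\,d\mu$ along a curve in
$\Omega_z$, and \eqref{ode} follows.
\end{proof}

\section{The key estimate}

\noindent By Lemma \ref{trans}, there is a compact neighborhood $V$ of
$\partial\Omega$ in $\overline\Omega$ on which $q$ has no zeros. Fix an index
$i$, let $e_i$ be the $i$-th unit vector, and define on $V$
\[
a_i(z):=\frac{D_ir(z)}{q(z)},\qquad v(z):=e_i-a_i(z)z,\qquad
\lambda_t(z):=1-\frac{t}{q(z)}.
\]
These functions are continuous, and $v(z)\cdot Dr(z)=0$. Fix also a number
$\theta$ with $1/(1+\epsilon)<\theta<1$.

\begin{Lem}\label{key}
There is a $\delta>0$ such that for $z\in V$ and $0<t\le\delta$ the point
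$\lambda_t(z)z$ lies in $\Omega$, and
\[
\bigl|v(z)\cdot Df(\lambda_t(z)z)\bigr|\le\|f\|_\Omega\,t^{-\theta}
\qquad\text{for all } f\in H^\infty(\Omega).
\]
\end{Lem}

\begin{proof}
Let $B$ be the maximum of $|z/q(z)|+|v(z)|$ on $V$. For $z\in V$, $0<t\le1$
and $\zeta\in\CC$ with $|\zeta|\le t^\theta$, the vector
$h=-tz/q(z)+\zeta v(z)$ satisfies $h\cdot Dr(z)=-t$ and $|h|\le Bt^\theta$.
Since $r(z)\le0$, \eqref{taylor} gives
\[
r\bigl(\lambda_t(z)z+\zeta v(z)\bigr)=r(z+h)
\le-2t+CB^{1+\epsilon}\,t^{\theta(1+\epsilon)}.
\]
Because $\theta(1+\epsilon)>1$, there is a $\delta\in(0,1]$ such that the right
hand side is negative for $0<t\le\delta$. For these $t$ the function
$\zeta\mapsto f(\lambda_t(z)z+\zeta v(z))$ is holomorphic on the disc
$|\zeta|\le t^\theta$. Apply Cauchy's inequality to its derivative at $0$.
\end{proof}

\section{Passing to the boundary}

\begin{Thm}\label{cont}
If $f\in H^\infty(\Omega)$ and $f(0)=0$, then $T_i(f)-a_if$ extends
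continuously from $V\cap\Omega$ to $V$.
\end{Thm}

\begin{proof}
Put $g=T(f)$ and
\[
u_t(z):=\lambda_t(z)\;v(z)\cdot g\bigl(\lambda_t(z)z\bigr)
\qquad(z\in V,\ 0<t\le\delta).
\]
Each $u_t$ is continuous on $V$, because $g$ is evaluated only at points of
$\Omega$. By \eqref{ode} and Lemma \ref{key},
\[
\left|\frac{\partial u_t(z)}{\partial t}\right|
=\frac{|v(z)\cdot Df(\lambda_t(z)z)|}{|q(z)|}
\le\frac{\|f\|_\Omega}{\min_V|q|}\;t^{-\theta}.
\]
This bound is independent of $z$ and integrable over $(0,\delta]$. Hence, as
$t\to0$, the functions $u_t$ converge uniformly on $V$ to a continuous
function. At a point $z\in V\cap\Omega$ the limit is
\[
v(z)\cdot g(z)=T_i(f)(z)-a_i(z)\;z\cdot g(z)=T_i(f)(z)-a_i(z)f(z).\qedhere
\]
\end{proof}

\begin{Thm}[Lemmers and Wiegerinck]\label{main}
Suppose that $\Omega\subset\CC^n$ is bounded, connected, open and linearly
convex, with $C^{1+\epsilon}$-boundary. Let $R$ be $A(\Omega)$ or
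$H^\infty(\Omega)$, and let $p\in\Omega$. Then
\[
\{f\in R: f(p)=0\}=(z_1-p_1)R+\cdots+(z_n-p_n)R .
\]
\end{Thm}

\begin{proof}
The right hand side is clearly contained in the left. For the converse,
translate so that $p=0$, and let $f\in R$ vanish at $0$. If $n=1$, then
$f(z)/z$ belongs to $R$. If $n\ge2$, Lemma \ref{div} gives
$f=\sum_iz_iT_i(f)$ with each $T_i(f)$ holomorphic on $\Omega$. By Theorem
\ref{cont} we have $T_i(f)=a_if+u$ on $V\cap\Omega$, where $a_i$ and $u$ are
continuous on the compact set $V$. Since $\Omega\setminus V$ is relatively
compact in $\Omega$, the function $T_i(f)$ is bounded, and it extends
continuously to $\overline\Omega$ if $f$ does. Thus $T_i(f)\in R$.
\end{proof}

\section{Final remarks}

\noindent The functional $f\mapsto T_i(f)(z)$ is continuous for each
$z\in\Omega$. The closed graph theorem therefore gives the bound
$\|T_i(f)\|_\Omega\le K\|f\|_\Omega$ that was also obtained in \cite{LW}.
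Moreover, Theorem \ref{cont} shows that $T_i(f)$ extends continuously to every
boundary point to which $f$ does. So Theorem \ref{main} also holds for the ring
of bounded holomorphic functions that extend continuously to each point of a
given subset of $\partial\Omega$.

\medskip\noindent
The same proof works for Dini-smooth boundaries. Suppose only that
$|Dr(z)-Dr(z')|\le\omega(|z-z'|)$, where $\omega$ is continuous and strictly
increasing and $\int_0^1\omega(s)\,ds/s<\infty$. The last term of
\eqref{taylor} becomes $2|h|\,\omega(|h|)$. In Lemma \ref{key}, replace the
radius $t^\theta$ by the number $\rho=\rho(t)$ determined by
$t=2\int_0^{2B\rho}\omega(s)\,ds$. For small $t$ we have $t\le\rho$, since
$\omega(0)=0$. Hence $|h|\le B\rho$ and
$2|h|\,\omega(|h|)\le2B\rho\,\omega(B\rho)\le t$, so that $r(z+h)\le-t<0$. The
resulting bound $\|f\|_\Omega/\rho(t)$ is still integrable near $0$, because
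$dt/\rho=4B\,\omega(2B\rho)\,d\rho/\rho$.

\medskip\noindent
Some condition beyond $C^1$ is needed for these operators. Grang\'e
\cite{gran} constructed a convex domain with $C^1$-boundary and a bounded $f$
for which $T_2(f)$ is unbounded; see also \cite[Section 6]{LW}. His domain
satisfies (S), so (S) alone does not yield boundedness.

\end{document}
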